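\documentclass[11pt,a4paper]{article}
\usepackage{times,url,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\title{Visibility Graphs with Clique Number Five\\ Have Unbounded Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathcal V}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
Two points of a discrete set $Y\subset\R^2$ are adjacent in its visibility graph if no point of $Y$ lies between them. We prove that every finite triangle-free graph is an induced subgraph of a finite visibility graph with clique number five. The chromatic number of such visibility graphs is therefore unbounded. This answers a question of Pfender from 2005, who suggested the opposite answer. We also answer his request for smaller examples: chromatic number $k$ can be reached with $k^{O(\log k)}$ points and clique number six, and with $k^{O(1)}$ points and clique number seventeen.
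\end{abstract}

\section{Introduction}

Let $Y\subset\R^2$ be a discrete set. Two distinct points of $Y$ \emph{see} each other if the open segment joining them is disjoint from $Y$. The pairs that see each other are the edges of the \emph{visibility graph} $\V(Y)$. Every missing edge has to be caused by a further vertex, which tends to lie in new cliques, so a small clique number $\omega(\V(Y))$ is a strong restriction on $Y$. We are interested in how far it restricts the chromatic number $\chi(\V(Y))$.

This problem goes back to K\'ara, P\'or and Wood~\cite{KPW}. They proved that $\chi=\omega$ for finite visibility graphs with $\omega\le3$, and conjectured that $\chi$ is always bounded by a function of $\omega$. They also coloured $\V(\Z^2)$ with four colours by the following parity argument, on which all our clique bounds rest.

\begin{proposition}\label{parity}
Let $S\subseteq\R^d$ be convex. If two points of $S\cap\Z^d$ are congruent modulo $2$, then their midpoint lies in $S\cap\Z^d$.
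\end{proposition}

Pfender~\cite{P} disproved the conjecture. He added a copy of an arbitrary triangle-free graph to $\V(\Z^2)$, which gives unbounded chromatic number with clique number $4+2=6$. He closed with two problems. The first is to decide the cases $\omega=4$ and $\omega=5$, and he suggested that the chromatic number might well be bounded for $\omega=5$. Proving such a bound is Open Problem~5 in the survey of Ghosh and Goswami~\cite{GG}. The second problem is to find smaller examples with $\omega=6$, since his sets with $\chi\ge k$ have size at least exponential in $k$.

Since then, Diwan and Roy~\cite{DR} have found a visibility graph with $\omega=4$ and $\chi=6$. In the other direction, Bonnet~\cite{B} recently showed that finite sets with $\omega\le5$ and no four collinear points have bounded size, and Cambie~\cite{C} showed that they have fewer than $880$ points.

We prove that without a restriction on collinear points there is no bound for $\omega=5$. In place of the whole lattice we use its part on and above a parabola,
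$$K=\{(a,b)\in\Z^2: b\ge a^2\}.$$

\begin{theorem}\label{main}
Let $G$ be a finite or countable graph with at least one edge. There is a set $X\subset\Z^2\setminus K$ which induces a copy of $G$ in $\V(K\cup X)$ and satisfies
$$\omega(\V(K\cup X))\le\omega(G)+3.$$
\end{theorem}

In particular, a single subset of $\Z^2$ without six pairwise visible points contains all finite triangle-free graphs in its visibility graph as induced subgraphs.

To obtain finite examples, note that $\V(Y\cap S)$ is an induced subgraph of $\V(Y)$ whenever $S$ is convex. If $G$ is finite, we may thus cut $K\cup X$ down to a square containing $X$. Note also that a new point lying on none of the lines spanned by a finite set raises the clique number by exactly one and changes no other adjacency. So here and below, an upper bound on the clique number can be turned into an equality. As triangle-free graphs can have arbitrarily large chromatic number (see for example Lemma~\ref{signs}), we get the answer for $\omega=5$.

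\begin{corollary}\label{five}
Every finite triangle-free graph is an induced subgraph of $\V(Y)$ for some finite $Y\subset\Z^2$ with $\omega(\V(Y))=5$. Hence finite visibility graphs with clique number five have unbounded chromatic number.
\end{corollary}

These sets are enormous. For clique number six, a different construction brings the size down from exponential to quasi-polynomial, which answers the second problem.

\begin{theorem}\label{six}
There is a constant $c$ such that for every $k\ge2$, some set $Y\subset\R^2$ of at most $k^{c\log k}$ points has $\omega(\V(Y))=6$ and $\chi(\V(Y))\ge k$.
\end{theorem}

At the price of a larger additive constant, polynomially many points suffice for every graph.

\begin{theorem}\label{poly}
For every graph $G$ on $n\ge1$ vertices there is a set $Y\subset\Z^2$ of at most $16n^{10}$ points such that $G$ is an induced subgraph of $\V(Y)$,
$$\omega(\V(Y))\le\omega(G)+15\qquad\mbox{and}\qquad\chi(\V(Y))\le\chi(G)+15.$$
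The set $Y$ can be computed from $G$ in polynomial time.
\end{theorem}

Lemma~\ref{signs} provides triangle-free graphs with $\chi\ge k$ on $k^{O(1)}$ vertices. Moreover, Zuckerman~\cite{Z} proved that for every $\varepsilon>0$ it is NP-hard to approximate the clique number, or the chromatic number, of an $n$-vertex graph within a factor $n^{1-\varepsilon}$. Theorem~\ref{poly} changes these two numbers by a factor of at most $16$, so it has the following consequences.

\begin{corollary}
For every $k\ge2$ there is a set of $k^{O(1)}$ points whose visibility graph has clique number $17$ and chromatic number at least $k$. Given a finite set $Y\subset\Z^2$, it is NP-hard to approximate $\omega(\V(Y))$, or $\chi(\V(Y))$, within a factor $|Y|^{1/11}$.
\end{corollary}

The idea of letting lattice points block the non-edges of a given graph, with primes deciding which pairs are blocked, is taken from~\cite{P}. What is new in Theorem~\ref{main} is that $G$ is placed inside one of the four parity classes, and that no other point of this class sees two vertices of $G$. This class then contributes at most $\omega(G)$ points to a clique, and the other three classes contribute at most one point each.

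\section{Proof of Theorem~\ref{main}}

We will add the points of $X$ one at a time. The next lemma lets us prescribe, for any finitely many lattice points, which of them are hidden by $K$ from the new point. Its proof is in Section~\ref{secext}.

\begin{lemma}\label{ext}
Let $A,B\subset\Z^2$ be finite and disjoint. There is a point $x\in2\Z^2\setminus(K\cup A\cup B)$ with the following properties.
\begin{enumerate}
\item For every $u\in A$, the open segment $ux$ contains no point of $K$.
\item For every $v\in B$, the open segment $vx$ contains a point of $K$.
\item No line through two points of $A\cup B$ contains $x$.
\end{enumerate}
\end{lemma}

Put $h(a,b)=b-a^2$, so that $K=\{z\in\Z^2:h(z)\ge0\}$, and let $K_0=K\cap2\Z^2$. For $x\in2\Z^2\setminus K$ define
$$C(x)=\{v\in K_0:(x+v)/2\notin K\}.$$
In the visibility graph of any set containing $K\cup\{x\}$, all neighbours of $x$ in $K_0$ belong to $C(x)$.

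We claim that $C(x)$ is finite. Let $x=(s,y)$ and $v=(a,b)\in C(x)$. The midpoint of $x$ and $v$ is a lattice point outside $K$, so
$$0>h\left(\frac{x+v}2\right)=\frac{h(x)+h(v)}2+\frac{(s-a)^2}4.$$
Thus $2h(v)+(s-a)^2<-2h(x)$. Both terms on the left are nonnegative, which leaves finitely many possibilities for $a$ and $h(v)$, and hence for $v$.

Number the vertices of $G$ by $1,2,\dots$. When $x_1,\dots,x_{j-1}$ have been chosen, let $x_j$ be the point given by Lemma~\ref{ext} for
$$A_j=\{x_i:i<j,\ ij\in E(G)\},\qquad
B_j=\{x_i:i<j,\ ij\notin E(G)\}\cup\bigcup_{i<j}C(x_i).$$
These sets are finite. They are disjoint because the $x_i$ are distinct points outside $K$, while $C(x_i)\subset K$. Let $X=\{x_1,x_2,\dots\}$.

By property~3, no three points of $X$ are collinear, so only a point of $K$ can lie between two of them. Properties~1 and~2 now show that $x_i$ and $x_j$ are adjacent in $\V(K\cup X)$ exactly when $ij\in E(G)$.

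It remains to bound the clique number. By Proposition~\ref{parity}, each of the four parity classes of $K$ is an independent set in $\V(K\cup X)$. Suppose that $v\in K_0$ is adjacent to $x_i$. Then $v\in C(x_i)\subseteq B_j$ for every $j>i$, so $v$ is adjacent to no later point $x_j$. Therefore every point of $K_0$ has at most one neighbour in $K_0\cup X$, and a clique in $K_0\cup X$ has at most $\max\{\omega(G),2\}=\omega(G)$ vertices. The rest of $K\cup X$ is the union of three independent sets. This gives $\omega(\V(K\cup X))\le\omega(G)+3$.\qed

\section{Proof of Lemma~\ref{ext}}\label{secext}

We will put $x$ far away and well below the parabola, so that a segment from $A\cup B$ to $x$ can run above the parabola only during a small initial fraction of its length. The segments from $A$ will carry too few lattice points for one of them to fall into this part. The segments from $B$ will be forced to have a lattice point there by the Chinese remainder theorem, the classical tool for hiding lattice points (see~\cite{HS}).

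Let $D=16(|A|+1)$. Choose distinct primes $p_v$ for $v\in B$, each larger than $8D$ and larger than every distance between two points of $A\cup B$. Put $Q=2\prod_{v\in B}p_v$. Let $T$ be a large multiple of $DQ$. All constants implied by the $O$-notation below are independent of $T$. Consider the square
$$W=\left\{(s,y)\in\Z^2:\ T<s\le2T,\quad \frac{T^2}{2D}<y\le\frac{T^2}{2D}+T\right\}.$$
For large $T$ it is disjoint from $K\cup A\cup B$. Call $x\in W$ a \emph{candidate} if
$$x\equiv(0,0)\pmod 2\qquad\mbox{and}\qquad x\equiv v\pmod{p_v}\quad\mbox{for all }v\in B.$$
These conditions fix both coordinates of $x$ modulo $Q$, so there are exactly $T^2/Q^2$ candidates.

Write $g(x,u)$ for the greatest common divisor of the two coordinates of $x-u$. We first find a candidate with property~3 such that
\begin{equation}\label{gcd}
g(x,u)\le D\qquad\mbox{for all }u\in A.
\end{equation}
For large $T$, the first coordinate of $x-u$ lies between $1$ and $3T$, so $g(x,u)\le3T$. Fix $u\in A$ and an integer $g$ with $D<g\le3T$, and count the candidates with $x\equiv u\pmod g$. If some $p_v$ divides $g$, there are none, since $u\not\equiv v\pmod{p_v}$. Otherwise $g$ is coprime to $Q/2$, and both coordinates of $x$ are fixed modulo $gQ/2$. The count is then at most
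$$\left(\frac{2T}{gQ}+1\right)^2\le\frac{8T^2}{g^2Q^2}+2.$$
We sum over $u$ and $g$ and use $\sum_{g>D}g^{-2}<1/D$. The number of candidates violating~\eqref{gcd} is at most
$$|A|\left(\frac{8T^2}{DQ^2}+6T\right)\le\frac{T^2}{2Q^2}+O(T).$$
A line contains at most $T$ points of $W$, so only $O(T)$ candidates violate property~3. For large $T$ some candidate $x=(s,y)$ is left, and we show that it has properties~1 and~2.

For $u\in A\cup B$ and $0<\tau<1$, the point $z=u+\tau(x-u)$ has first coordinate $\tau s+O(1)$ and second coordinate $\tau T^2/(2D)+O(T)$. As $T<s\le2T$, we get, uniformly in $\tau$ and $x$,
\begin{equation}\label{height}
\tau\left(\frac1{2D}-4\tau\right)T^2-O(T)\ \le\ h(z)\ \le\ \tau\left(\frac1{2D}-\tau\right)T^2+O(T).
\end{equation}

Let $u\in A$. A lattice point $z$ on the open segment $ux$ has $\tau\ge1/g(x,u)\ge1/D$. By~\eqref{height}, $h(z)\le-T^2/(2D^2)+O(T)$, which is negative for large $T$. Thus $z\notin K$, and property~1 holds.

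Let $v\in B$. Since $x$ is a candidate, $z=v+(x-v)/p_v$ is a lattice point on the open segment $vx$. Here $\tau=1/p_v<1/(8D)$, so the coefficient of $T^2$ on the left of~\eqref{height} is a positive number independent of $T$. Thus $z\in K$ for large $T$, and property~2 holds.\qed

\section{Proof of Theorem~\ref{six}}

The construction in~\cite{P} spends one prime on each pair of vertices. We will spend one prime on a whole complete bipartite subgraph, and use graphs in which every vertex needs only a few of these subgraphs. Such graphs are supplied by the next lemma, which is proved in Section~\ref{secsigns}.

\begin{lemma}\label{signs}
Let $t\ge1$, $n=8^tt^6$ and $m=n/2^t$, and let $L$ be a set with $m$ elements. There are a set $I\subseteq\{1,\dots,n\}$ and, for each $i\in I$, two disjoint sets $P_i,Q_i\subseteq L$ with $|P_i|+|Q_i|=t$, such that the graph $H$ on $I$ defined by
$$ij\in E(H)\iff P_i\cap Q_j\ne\emptyset\ \mbox{ or }\ P_j\cap Q_i\ne\emptyset$$
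is triangle-free and has $\chi(H)\ge2^{t-3}$.
\end{lemma}

Since $\log n=O(t)$, the prime number theorem gives a constant $t_0$ such that for $t\ge t_0$ the interval $(n,2n]$ contains at least $m$ primes. Let $t=\max\{t_0,\lceil\log_2k\rceil+3\}$, and apply the lemma to a set $L$ of $m$ such primes. Then $\chi(H)\ge k$. Let $M$ be the least power of two greater than $(2n)^{2t}$, and define
$$X=\{x_i:i\in I\},\qquad
x_i=(\xi_i,\eta_i)=\left(\sum_{p\in P_i}\frac{Mi}p\ ,\ \sum_{p\in Q_i}\frac{Mi}p\right).$$

Call a rational number \emph{$p$-integral} if its reduced denominator is not divisible by the prime $p$. Such numbers can be reduced modulo $p$. The number $\xi_i$ is $p$-integral unless $p\in P_i$, and in that case
\begin{equation}\label{residue}
p\,\xi_i\equiv Mi\not\equiv0\pmod p.
\end{equation}
The same holds for $\eta_i$ and $Q_i$. The residues $Mi$ for $i\in I$ are distinct modulo every $p\in L$. It follows that the $x_i$ are distinct and lie outside $\Z^2$.

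Fix $i\ne j$, and write the line through $x_i$ and $x_j$ as $\alpha\xi+\beta\eta=\gamma$, with integers $\alpha,\beta,\gamma$ whose greatest common divisor is $1$. This line meets $\Z^2$ if and only if $\gcd(\alpha,\beta)=1$. We claim that
\begin{equation}\label{line}
\mbox{the line }x_ix_j\mbox{ misses }\Z^2\iff ij\in E(H).
\end{equation}
Suppose that $ij\in E(H)$, say $p\in P_i\cap Q_j$. Then $\alpha\xi_i=\gamma-\beta\eta_i$ is $p$-integral while $\xi_i$ is not, so $p$ divides $\alpha$. In the same way, $x_j$ shows that $p$ divides $\beta$, and the line misses $\Z^2$.

Conversely, suppose that a prime $p$ divides $\alpha$ and $\beta$. Then it does not divide $\gamma$, so no point of the line has two $p$-integral coordinates. Hence $p$ lies in both $P_i\cup Q_i$ and $P_j\cup Q_j$. If $p\in P_i\cap P_j$, then~\eqref{residue} gives
$$\frac\alpha p\,Mi\equiv\gamma\equiv\frac\alpha p\,Mj\pmod p,$$
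which is impossible as $\gamma\not\equiv0$ and $i\not\equiv j$. The case $p\in Q_i\cap Q_j$ is excluded in the same way. So $ij\in E(H)$, and~\eqref{line} is proved.

We now check that $X$ induces a copy of $H$ in $\V(X\cup\Z^2)$. If $ij\in E(H)$, the line $x_ix_j$ contains no lattice point. It contains no third point of $X$ either, since by~\eqref{line} this would give a triangle in $H$. So $x_i$ sees $x_j$.

If $ij\notin E(H)$, the lattice points on the line form a progression whose difference is the primitive vector $w=(\beta,-\alpha)$. Write $x_j-x_i=\lambda w$, and let $q$ be the product of the primes in $P_i\cup Q_i\cup P_j\cup Q_j$, so that $q\le(2n)^{2t}<M$. The vector $(q/M)(x_j-x_i)$ is integral and nonzero. Therefore $q\lambda/M$ is a nonzero integer, and $|\lambda|\ge M/q>1$. The open segment $x_ix_j$ is thus longer than $w$ and contains a lattice point.

Finally, $X\subset[0,Mt]^2$ because $i<p$ for all $i\in I$ and $p\in L$. Let $Y=(X\cup\Z^2)\cap[0,Mt]^2$. Then $\chi(\V(Y))\ge\chi(H)\ge k$. A clique contains at most two points of $X$ and, by Proposition~\ref{parity}, at most four lattice points. Moreover,
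$$|Y|\le n+(Mt+1)^2=2^{O(t^2)}=k^{O(\log k)}.$$
If the clique number is less than six, we add points as described in the introduction.\qed

\section{Proof of Lemma~\ref{signs}}\label{secsigns}

We use the deletion method of Erd\H{o}s~\cite{E}. Split $L$ into $t$ blocks of size $b=4^tt^5$. For every $i\in\{1,\dots,n\}$ and every block, choose one element of the block and put it into either $P_i$ or $Q_i$, making all choices uniformly and independently. The rule in the lemma defines a random graph $H_0$ on $\{1,\dots,n\}$.

A given block makes a given pair adjacent with probability $1/(2b)$. For two pairs in a triple, these events are independent, even if they concern the same block. One block cannot make all three pairs of a triple adjacent, because the pairs it joins form a bipartite graph. So a triple spans a triangle with probability at most $t^3/(2b)^3$, and the expected number of triangles is at most
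$$\frac{n^3}6\cdot\frac{t^3}{8b^3}=\frac n{48}.$$
The probability that there are more than $n/2$ triangles is therefore at most $1/24$.

For $S\subseteq L$, let $N_S$ be the number of indices $i$ with $P_i\subseteq S$ and $Q_i\cap S=\emptyset$. If $J$ is an independent set in $H_0$, then $|J|\le N_S$ for $S=\bigcup_{i\in J}P_i$. For fixed $S$, each index is counted by $N_S$ independently with probability $2^{-t}$. Hence $2^{N_S}$ has expectation $(1+2^{-t})^n\le e^m$. By Markov's inequality, the probability that $N_S\ge4m$ for at least one $S$ is at most
$$2^m\cdot e^m\cdot2^{-4m}=(e/8)^m<\frac12.$$

Thus some outcome has at most $n/2$ triangles and no independent set of size $4m$. Deleting one vertex from each triangle leaves a triangle-free graph $H$ on at least $n/2$ vertices, and $\chi(H)\ge n/(8m)=2^{t-3}$.\qed

\section{Proof of Theorem~\ref{poly}}

We work in $\R^4$, where visibility is defined as in the plane, and project at the end. The reason for going to four dimensions is the classical fact that there any two vertices of a cyclic polytope span an edge (see~\cite{G}).

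Let $V(G)=\{1,\dots,n\}$, let $x_i=2(i,i^2,i^3,i^4)$, and let $\Pi$ be the convex hull of these points. For $i\ne j$, expanding the polynomial $(\ell-i)^2(\ell-j)^2$ in powers of $\ell$ gives an affine function $\varphi_{ij}$ on $\R^4$ with
$$\varphi_{ij}(x_\ell)=(\ell-i)^2(\ell-j)^2\qquad\mbox{for }1\le\ell\le n.$$
On $\Pi$ this function is nonnegative, and it vanishes exactly on the closed segment $x_ix_j$. Let $Z$ be obtained from $\Pi\cap\Z^4$ by deleting all points on the open segments $x_ix_j$ with $ij\in E(G)$. Then $Z$ contains every $x_\ell$, and
$$|Z|\le2n\cdot2n^2\cdot2n^3\cdot2n^4=16n^{10}.$$

If $ij\in E(G)$, then $x_i$ sees $x_j$ in $Z$. Conversely, suppose that $u,v\in Z$ are congruent modulo $2$ and see each other. By Proposition~\ref{parity} their midpoint lies in $\Pi\cap\Z^4$, so it must have been deleted. Then $\varphi_{ij}(u)+\varphi_{ij}(v)=0$ for some $ij\in E(G)$. Both $u$ and $v$ lie on the closed segment $x_ix_j$, and so $\{u,v\}=\{x_i,x_j\}$.

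Consequently $Z\cap2\Z^4$ induces a copy of $G$ together with isolated vertices, and the other $15$ parity classes of $Z$ are independent sets. This gives both inequalities of the theorem for $\V(Z)$.

It remains to find a linear map $\pi:\R^4\to\R^2$ which is injective on $Z$ and sends non-collinear triples of $Z$ to non-collinear triples. Such a map also preserves the order of collinear triples, so $\V(\pi(Z))$ is isomorphic to $\V(Z)$. Each of the at most $|Z|^3$ requirements says that a certain nonzero quadratic polynomial in the eight entries of $\pi$ does not vanish: a squared distance for a pair, and a determinant for a triple. The product of these polynomials has degree at most $2|Z|^3$, so it is nonzero at some point of $\{0,1,\dots,2|Z|^3\}^8$. We take this point as $\pi$ and put $Y=\pi(Z)\subset\Z^2$. Since the dimension is fixed, both $Z$ and $\pi$ can be found by exhaustive search in time polynomial in $n$.\qed

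\section{Further Questions}

By Corollary~\ref{five}, the chromatic number of finite visibility graphs is unbounded for every fixed clique number $\omega\ge5$. The case $\omega=4$ is not treated here. Our count cannot reach it, as it allows two points of a clique in one parity class and one point in each of the other three.

Let $f_r(N)$ be the largest chromatic number of a visibility graph with at most $N$ vertices and clique number at most $r$. We have proved that $f_5(N)\to\infty$, and that for some $\delta>0$ and all large $N$,
$$f_6(N)\ge e^{\delta\sqrt{\log N}}\qquad\mbox{and}\qquad f_{17}(N)\ge N^{\delta}.$$
We have no matching upper bounds, and it would be interesting to know whether these three functions really grow at different rates. In the proof of Theorem~\ref{main}, each new point needs a separate prime for every element of the earlier sets $C(x_i)$, so the sets grow extremely fast. Is $f_5(N)=O(\log N)$? And what is the least $r$ for which $f_r(N)$ grows at least like a positive power of $N$?

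\begin{thebibliography}{99}

\bibitem{B} \'E.~Bonnet, \emph{Large finite point sets have 4 collinear points or a 6-clique}, arXiv:2608.19468, 2026.

\bibitem{C} S.~Cambie, \emph{Four collinear points or six visible points}, arXiv:2609.21035, 2026.

\bibitem{DR} A.~A.~Diwan and B.~Roy, \emph{On colouring point visibility graphs}, arXiv:1610.00952, 2016.

\bibitem{E} P.~Erd\H{o}s, \emph{Graph theory and probability}, Canad. J. Math. \textbf{11} (1959), 34--38.

\bibitem{G} D.~Gale, \emph{Neighborly and cyclic polytopes}, Proc. Sympos. Pure Math., vol.~7, Amer. Math. Soc., 1963, 225--232.

\bibitem{GG} S.~K.~Ghosh and P.~P.~Goswami, \emph{Unsolved problems in visibility graphs of points, segments and polygons}, arXiv:1012.5187, 2010.

\bibitem{HS} F.~Herzog and B.~M.~Stewart, \emph{Patterns of visible and nonvisible lattice points}, Amer. Math. Monthly \textbf{78} (1971), 487--496.

\bibitem{KPW} J.~K\'ara, A.~P\'or and D.~R.~Wood, \emph{On the chromatic number of the visibility graph of a set of points in the plane}, Discrete Comput. Geom. \textbf{34} (2005), 497--506.

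\bibitem{P} F.~Pfender, \emph{Visibility graphs of point sets in the plane}, Discrete Comput. Geom. \textbf{39} (2008), 455--459; arXiv:math/0510467.

\bibitem{Z} D.~Zuckerman, \emph{Linear degree extractors and the inapproximability of Max Clique and Chromatic Number}, Theory Comput. \textbf{3} (2007), 103--128.

\end{thebibliography}

\end{document}
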